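# A layering proof that graphs of linear minimum degree have bounded rainbow connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty, Fischer, Matsliah and Yuster proved that a connected $n$-vertex graph of minimum degree at least $\varepsilon n$ can be made rainbow connected, in polynomial time, with a number of colours depending only on $\varepsilon$. We give a short self-contained proof. One greedy rule divides the vertices into layers, each layer costs two colours, and one double count bounds the number of layers by $4/\varepsilon$. The algorithm is deterministic and runs in linear time.

## 1. Introduction

Graphs are finite and simple. A path in an edge-coloured graph is *rainbow* if its edges have distinct colours. The graph is *rainbow connected* if every two vertices are joined by a rainbow path. For a connected graph $G$, let $rc(G)$ be the least number of colours in an edge-colouring that makes $G$ rainbow connected [5]. We write $N[v]$ for the set consisting of $v$ and its neighbours.

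The main theorem of Chakraborty, Fischer, Matsliah and Yuster [2, Theorem 1.3] is the following.

**Theorem A.** *For every $\varepsilon>0$ there is a constant $C(\varepsilon)$ such that every connected $n$-vertex graph $G$ of minimum degree at least $\varepsilon n$ has $rc(G)\le C(\varepsilon)$. For fixed $\varepsilon$, a corresponding colouring can be constructed in polynomial time.*

### Previous proofs

Here $\delta$ denotes the minimum degree.

| Source | Bound on $rc(G)$ | Ingredients |
|---|---|---|
| Chakraborty, Fischer, Matsliah, Yuster [2] | tower-type in $1/\varepsilon$ | a modified regularity lemma, a random colouring, derandomisation |
| Krivelevich, Yuster [8] | $20n/\delta$ | two edge-disjoint spanning subgraphs of large minimum degree, connected two-step dominating sets |
| Chandran, Das, Rajendraprasad, Varma [4] | $3n/(\delta+1)+3$ | a two-step dominating set built in two stages, an auxiliary spanning forest, a six-colour extension checked by cases |
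| Kamčev, Krivelevich, Sudakov [7] | $16n/\delta$ for $\delta\ge4$ | an Euler tour, an edge-splitting lemma, a diameter bound |

The best general bound I know in the literature is that of [4], which is tight up to an additive constant. The simplest proof I know is that of [7]. It has four steps:

1. Split the edges into two spanning subgraphs of minimum degree about $\delta/2$, using an Euler tour and an auxiliary matching on the vertices of odd degree.
2. Add edges to make each subgraph connected, and bound the number of added edges.
3. Apply to each subgraph the classical bound of $3n/(d+1)$ on the diameter of a connected graph of minimum degree $d$ (see [6]).
4. Colour the two subgraphs by distance from a root, treating their shared edges separately.

### What is new

The main contribution is the proof, in Section 2, of the following statement.

**Theorem 1.** *Let $G$ be a connected graph with $n$ vertices, $m$ edges and minimum degree $\delta\ge1$. Then $rc(G)<8n/\delta$, and a corresponding colouring can be found deterministically in time $O(n+m)$.*

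This gives all of Theorem A, with $C(\varepsilon)=8/\varepsilon$ and a running time independent of $\varepsilon$.

The proof uses a single layering of $G$ itself. Steps 1 and 2 above disappear, and so do the shared edges in step 4. The diameter bound quoted in step 3 is replaced by a direct count of a few lines. No dominating set, auxiliary graph, randomness or outside result is needed.

The idea is to run breadth-first search, but to make each vertex wait until it has *two* placed neighbours. This rule does two jobs. The vertices it admits have two edges back, which is what the colouring needs. The vertices it leaves waiting have at most one edge back, which is what the count needs.

The individual ingredients have precedents. Using two new colours for vertices with two edges back comes from the connected two-dominating sets of Caro, Lev, Roditty, Tuza and Yuster [1], and also appears in [4]. Two palettes indexed by layers are used in [7]. The growth rule is two-neighbour bootstrap percolation [3], restarted whenever it stalls. The count imitates the usual proof of the diameter bound. To my knowledge, the new point is that this process ends within $4n/\delta$ rounds and so proves Theorem A by itself.

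Section 3 is an independent supplement for readers who want the optimal leading constant. It shortens the argument of [4] and lowers its bound to $3n/(\delta+1)+2$.

## 2. Proof of Theorem 1

**The layers.** We partition $V(G)$ into nonempty layers $L_1,\dots,L_k$. Write $W_i=L_1\cup\dots\cup L_i$, with $W_i=\emptyset$ for $i\le0$. Let $L_1$ consist of any one vertex. For $i\ge2$, as long as $W_{i-1}\neq V(G)$, apply this rule:

> Let $L_i$ be the set of all vertices outside $W_{i-1}$ that have at least two neighbours in $W_{i-1}$. If there are none, let $L_i$ consist of a single vertex outside $W_{i-1}$ that has a neighbour in $W_{i-1}$.

Such a vertex exists because $G$ is connected.

**Two colours per layer suffice.** For each $i\ge2$ take two new colours $a_i,b_i$. Every vertex of $L_i$ gives colour $a_i$ to one of its edges to $W_{i-1}$. All other edges of $G[W_i]$ that meet $L_i$ get colour $b_i$.

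We show by induction that $G[W_i]$ is rainbow connected. This is trivial for $i=1$. A vertex $u\in L_i$ reaches every vertex of $W_{i-1}$ by its $a_i$-edge followed by a rainbow path in $G[W_{i-1}]$. These paths avoid the colour $b_i$. If $v$ is another vertex of $L_i$, then $L_i$ is not a singleton, so $v$ has two edges to $W_{i-1}$. One of them, say $wv$, has colour $b_i$. Appending it to the path from $u$ to $w$ gives a rainbow path from $u$ to $v$. Hence $rc(G)\le 2(k-1)$.

**There are at most $4n/\delta$ layers.** Observe that

$$\text{a vertex of } L_i \text{ has at most one neighbour in } W_{i-2}, \tag{$*$}$$

since otherwise the rule would have put it in $L_{i-1}$.

Pick one vertex $x_i$ from each layer $L_i$, and let $S_i=N[x_i]\setminus W_{i-2}$. By $(*)$, $|S_i|\ge\delta$.

Consider any vertex $w$, say $w\in L_j$. It lies in no $S_i$ with $i\ge j+2$, because then $w\in W_{i-2}$. It lies in at most one $S_i$ with $i\le j-2$, by $(*)$ applied to $w$. Only the indices $j-1,j,j+1$ remain, so $w$ lies in at most four of the sets $S_i$. Therefore

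$$k\delta\le\sum_{i=1}^k|S_i|\le 4n,\qquad\text{and so}\qquad rc(G)\le 2(k-1)<\frac{8n}{\delta}.$$

**Running time.** The construction is plainly polynomial. To make it linear, keep for each unplaced vertex a count of its placed neighbours. After placing a layer, update the counts by scanning the adjacency lists of that layer. A vertex joins a waiting list when its count reaches 1, and joins the next layer when its count reaches 2. If no count reaches 2, remove entries from the waiting list until an unplaced vertex appears, and use it as the next layer. Each adjacency list is scanned once, and each vertex joins the waiting list at most once. One more pass over the edges assigns the colours. ∎

This completes the proof of Theorem A.

## 3. Supplement: the optimal leading constant

For every $\delta\ge2$ there are infinitely many connected graphs of minimum degree $\delta$ with $rc(G)\ge 3(n-2)/(\delta+1)-1$ (see [1, 4]). So the leading constant below cannot be improved.

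**Theorem 2.** *Every connected $n$-vertex graph $G$ of minimum degree $\delta$ satisfies*
$$rc(G)\le \frac{3n}{\delta+1}+2.$$

The proof uses the tree-growing argument and the three-colour extension of Chandran, Das, Rajendraprasad and Varma [4], with one change. They require two dominated neighbours only for vertices at distance two from the tree. We require them for every vertex outside the tree. This leaves the bound on the size of the tree unchanged, removes their auxiliary graph, and saves a colour.

*Proof.* Giving distinct colours to the edges of a spanning tree shows that $rc(G)\le n-1$. So we may assume $\delta\ge2$. Put $q=(\delta+1)/3\ge1$.

For a tree $T\subseteq G$, let $e(T)$ be its number of edges, and let $N[T]=\bigcup_{v\in V(T)}N[v]$. Choose $T$ with as many edges as possible subject to
$$|N[T]|\ge q\,(e(T)+3). \tag{1}$$
A single vertex satisfies (1), so $T$ exists. By (1), $e(T)\le n/q-3$.

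**Claim.** *Every vertex outside $T$ has at least two neighbours in $N[T]$.*

Suppose not, and let $v$ be a counterexample at least possible distance $d$ from $T$. Every vertex at distance 3 is a counterexample, so $d\in\{1,2,3\}$. In these three cases $N[v]\cap N[T]$ has $2$, $1$ and $0$ elements respectively, that is, $3-d$ elements. Attach to $T$ a shortest path from $v$. This adds $d$ edges to $T$, and adds at least
$$(\delta+1)-(3-d)\ \ge\ 3q-(3-d)q\ =\ dq$$
vertices to $N[T]$. The larger tree still satisfies (1), a contradiction. This proves the claim.

**Colouring $G[N[T]]$.** Give the edges of $T$ distinct colours outside $\{1,\dots,5\}$. Let $A=N[T]\setminus V(T)$, and let $I$ be a maximal independent set of $G[A]$. Each $v\in A$ chooses one edge to $T$, called its *leg*. Colour the leg 1 if $v\in I$, and 2 otherwise. Give all remaining edges of $G[N[T]]$ colour 3.

For each $c\in\{1,2\}$, every $v\in A$ has a rainbow path to $T$ with colours in $\{1,2,3\}\setminus\{c\}$:

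- If the leg of $v$ does not have colour $c$, use it.
- If $v$ has a second edge to $T$, use that edge, which has colour 3.
- Otherwise, $v$ has a neighbour in $A$ by the claim. Since $I$ is a maximal independent set, $v$ then has a neighbour $v'\in A$ such that exactly one of $v,v'$ lies in $I$. Use $vv'$ followed by the leg of $v'$.

To join $u,v\in A$, take the leg of $u$, of colour $c$ say, and the path just found from $v$ that avoids $c$. Connect their ends inside $T$. The resulting walk repeats no colour, so it contains a rainbow path from $u$ to $v$. A pair with a vertex in $T$ is joined by a path in $T$ and at most one leg. Thus $G[N[T]]$ is rainbow connected.

**The remaining vertices.** By the claim, each vertex outside $N[T]$ has two neighbours in $N[T]$. Add all these vertices as one layer with the two new colours 4 and 5, exactly as in Section 2. Then
$$rc(G)\le e(T)+5\le \frac nq+2=\frac{3n}{\delta+1}+2. \qquad ∎$$
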